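\documentclass{article}
\usepackage{amsmath,amssymb,tikz}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\tikzset{dot/.style={circle,draw,fill=black,inner sep=0pt,minimum size=3.5pt},
         hole/.style={circle,draw,fill=white,inner sep=0pt,minimum size=5pt}}

\title{A short proof of the classification of\\ Ricci-flat graphs with girth at least five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lin, Lu, and Yau classified the connected graphs of girth at least five
in which every edge has Ricci curvature zero. One missing graph, the
Triplex, was later added to their list. We give a short, self-contained
proof of the corrected classification. A single formula turns flatness
into a condition on pentagons, and this condition determines the graphs
directly. No surface embedding or finiteness assumption is needed.
\end{abstract}

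\section{Introduction}

On a Riemannian manifold, Ricci curvature measures whether two nearby
small balls are closer together than their centers. Ollivier
\cite{ollivier} took this property as the definition of curvature for
Markov chains on metric spaces, and Lin, Lu, and Yau \cite{LLY11} adapted
his definition to graphs. The discrete counterparts of Ricci-flat
manifolds are then the {\em Ricci-flat graphs}, those in which every edge
has curvature zero.

The main theorem of \cite{LLY14} lists the Ricci-flat graphs of girth at
least five. As originally stated it is not correct, because it omits a
graph on twelve vertices. The omission was found by Cushing, Kangaslampi,
and Liu, and was repaired in \cite{erratum, cubic}. We prove the corrected
theorem together with its converse.

\begin{theorem}\label{t1}
Let $G$ be a connected, locally finite, simple graph with at least one edge
and with girth at least $5$. Then $G$ is Ricci-flat if and only if it is
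\begin{enumerate}
\item the two-way infinite path,
\item a cycle of length at least $6$,
\item the dodecahedral graph,
\item the Petersen graph,
\item the half-dodecahedral graph, or
\item the Triplex.
\end{enumerate}
\end{theorem}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.88]
\begin{scope}
\foreach \t in {90,162,234,306,378} {
 \draw (\t+72:0.45) -- (\t:0.45) node[dot]{} -- (\t:0.85) node[dot]{}
   -- (\t+36:1) node[dot]{} -- (\t+72:0.85);
 \draw (\t+36:1) -- (\t+36:1.4) node[dot]{} -- (\t+108:1.4);}
\node at (0,-1.85) {\small Dodecahedral};
\end{scope}
\begin{scope}[xshift=3.4cm]
\foreach \t in {90,162,234,306,378} {
 \draw (\t+72:1.3) -- (\t:1.3) node[dot]{} -- (\t:0.7) node[dot]{}
   -- (\t+144:0.7);}
\node at (0,-1.85) {\small Petersen};
\end{scope}
\begin{scope}[xshift=6.8cm]
\foreach \t in {90,162,234,306,378} {
 \draw (\t+72:0.55) -- (\t:0.55) node[dot]{} -- (\t:1.1) node[dot]{}
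   -- (\t+36:1.3) node[dot]{} -- (\t+72:1.1);}
\node at (0,-1.85) {\small Half-dodecahedral};
\end{scope}
\begin{scope}[xshift=10.2cm]
\foreach \i in {0,...,8} {
 \draw (130+40*\i:1.3) -- (90+40*\i:1.3) node[dot]{}
   -- (90+120*\i:0.5) node[dot]{};}
\node at (0,-1.85) {\small Triplex};
\end{scope}
\end{tikzpicture}
\caption{The Ricci-flat graphs of girth $5$.}\label{fig:graphs}
\end{figure}

The {\em half-dodecahedral graph} has vertices $v_i,u_i,w_i$ and edges
$v_iv_{i+1}$, $v_iu_i$, $u_iw_i$, $w_iu_{i+1}$, where $i\in{\mathbb Z}_5$.
Adding vertices $z_i$ and edges $w_iz_i$, $z_iz_{i+1}$ gives the
dodecahedral graph. The {\em Triplex} consists of a cycle
$x_0x_1\cdots x_8$ and three more vertices $y_0,y_1,y_2$, with $x_i$
joined to $y_j$ when $i\equiv j \pmod 3$. See Figure \ref{fig:graphs}.

We know of two earlier proofs. Both take the non-cubic case from
\cite{LLY14}, where the half-dodecahedral graph is grown through a series
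of local configurations. For cubic graphs, the proof in \cite{cubic} is an
exhaustive search with about a dozen terminal branches. The proof in
\cite{LLY14, erratum} has three parts. If every edge is in exactly two
pentagons, the pentagons are glued into a surface, Euler's formula is
applied in the orientable and non-orientable cases, and the graph is
identified from the resulting counts. Two further searches treat an edge
in three pentagons and an edge in four.

Our proof works with paths of length two instead of edges. A cubic graph
of girth at least five is Ricci-flat exactly when every such path lies in
a pentagon. If some path lies in two pentagons, the ball of radius two
about its middle vertex has only four loose ends, and tying them up gives
the Petersen graph or the Triplex. Otherwise the dodecahedral graph is
forced without any branching. In the non-cubic case, one remark on
degrees disposes of paths, cycles, and vertices of degree four, and the
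half-dodecahedral graph is then read off from its central pentagon.

Several ingredients have earlier sources. The division of the cubic case
is equivalent to the one by ``irregular edges'' in \cite{erratum}.
Building the dodecahedron outward from a pentagon is a familiar argument;
see, for example, \cite[Theorem 6.1]{KL}. The sources of our two lemmas
are given where they are stated. The only outside result on which the
proof depends is the duality theorem of linear programming.

Section 2 expresses flatness in terms of pentagons. Section 3 shows that
there are no Ricci-flat graphs beyond those in Theorem \ref{t1}, and
Section 4 checks that all of those are Ricci-flat.

\section{Notations and Lemmas}

Throughout, $G=(V,E)$ satisfies the hypotheses of Theorem \ref{t1}. We
write $\Gamma(x)$ for the set of neighbors of $x$, $d_x$ for its degree,
and $d(x,y)$ for the graph distance. A {\em pentagon} is a cycle of length
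$5$, and a {\em $2$-path} is a path with two edges.

For $0\leq\alpha<1$, let $m_x^\alpha$ be the probability distribution with
mass $\alpha$ at $x$ and mass $(1-\alpha)/d_x$ at each neighbor of $x$. The
transportation distance $W(m_1,m_2)$ is the least cost of moving $m_1$ to
$m_2$, where moving a unit of mass from $u$ to $v$ costs $d(u,v)$. Its dual
form is
\begin{equation}\label{eq:dual}
W(m_1,m_2)=\max_f \sum_v f(v)\,[m_2(v)-m_1(v)].
\end{equation}
Here $f$ is defined on any fixed finite set containing both supports, and
is {\em $1$-Lipschitz}: $|f(u)-f(v)|\leq d(u,v)$. The Ricci curvature of an
edge $xy$ is
$$\kappa(x,y)=\lim_{\alpha\to1}\frac{1-W(m_x^\alpha,m_y^\alpha)}{1-\alpha}.$$

Given an edge $xy$, put $X=\Gamma(x)\setminus\{y\}$ and
$Y=\Gamma(y)\setminus\{x\}$. By the girth condition, $X$ and $Y$ are
disjoint, and each pentagon through $xy$ contains exactly one vertex of $X$
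and one of $Y$ and is determined by these two. Call $S\subseteq X\cup Y$ a
{\em cover} if it meets every pentagon through $xy$.

The first lemma specializes the limit-free formula of M\"unch and
Wojciechowski \cite{MW} to girth at least five. It is dual to a case of the
matching formula in \cite[Theorem 3.5]{MP}. The reduction to
integer-valued functions appears in \cite{BCLMP}.

\begin{lemma}\label{l1}
For every edge $xy$,
$$\kappa(x,y)=\frac{2}{d_x}+\frac{2}{d_y}-2+
\min_{S\ {\rm a\ cover}}\left(\frac{|S\cap X|}{d_x}+\frac{|S\cap Y|}{d_y}\right).$$
\end{lemma}
{\bf Proof:}
We use \eqref{eq:dual} on the set $\{x,y\}\cup X\cup Y$. A $1$-Lipschitz
function $f$ is the average over $t\in[0,1)$ of the functions
$\lfloor f+t\rfloor$, and these are $1$-Lipschitz because distances are
integers. So we may restrict to the finitely many integer-valued $f$ with
$f(x)=0$. With $\Delta f(v)=\frac{1}{d_v}\sum_{u\in\Gamma(v)}(f(u)-f(v))$,
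we get
$$W(m_x^\alpha,m_y^\alpha)=
\max_f\big\{f(y)-(1-\alpha)(\Delta f(x)-\Delta f(y))\big\}.$$
For $\alpha$ near $1$, a maximizer has the largest possible value of
$f(y)$, which is $1$. Hence $\kappa(x,y)$ is the minimum of
$\Delta f(x)-\Delta f(y)$ over integer-valued $1$-Lipschitz $f$ with
$f(x)=0$ and $f(y)=1$.

Such a function has the form $f=g-1$ on $X$ and $f=2-g$ on $Y$, where
$g\colon X\cup Y\to\{0,1,2\}$, and then
$$\Delta f(x)-\Delta f(y)=\frac{2}{d_x}+\frac{2}{d_y}-2
+\sum_{u\in X}\frac{g(u)}{d_x}+\sum_{v\in Y}\frac{g(v)}{d_y}.$$
For an arbitrary $g\colon X\cup Y\to\{0,1,2\}$, the Lipschitz condition can
fail only at a pair $u\in X$, $v\in Y$. There
$f(v)-f(u)=3-g(u)-g(v)\in[-1,3]$, while $d(u,v)=2$ if the path $uxyv$ lies
in a pentagon and $d(u,v)=3$ otherwise. So $f$ is $1$-Lipschitz exactly
when the support of $g$ is a cover, and the minimum is attained when $g$ is
the indicator function of a cover. \hfill $\square$

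\medskip
The necessity of the following conditions is, in different words,
\cite[Lemma 3]{LLY14} and \cite[Lemma 1]{cubic}.

\begin{lemma}\label{l2}
Let $xy$ be an edge with $d_x\leq d_y$ that lies in exactly $k$ pentagons.
Then $\kappa(x,y)=0$ if and only if either
\begin{enumerate}
\item $d_x=2$ and $d_y=\min\{4,k+2\}$, or
\item $d_x=d_y=3$ and every $2$-path containing $xy$ lies in a pentagon.
\end{enumerate}
\end{lemma}
{\bf Proof:}
We apply Lemma \ref{l1}. If $d_x=1$, then $\kappa(x,y)=2/d_y>0$.

If $d_x=2$, a set is a cover when it contains the single vertex of $X$, or
all $k$ vertices of $Y$ that lie on pentagons through $xy$, and not
otherwise. Thus
$$\kappa(x,y)=\min\left\{\frac{4-d_y}{2d_y},\ \frac{k+2-d_y}{d_y}\right\},$$
which gives Item 1.

If $d_x\geq3$, the cover $X$ gives
$\kappa(x,y)\leq\frac{1}{d_x}+\frac{2}{d_y}-1$, which is negative unless
$d_x=d_y=3$. In that case $\kappa(x,y)=0$ exactly when no single vertex
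forms a cover. A vertex of $X$ forms a cover exactly when the other vertex
of $X$ is on no pentagon through $xy$, and likewise for $Y$. This gives
Item 2. \hfill $\square$

\section{Proof of Theorem \ref{t1}}

Let $G$ be Ricci-flat. Four claims will show that $G$ is on the list. We
call a vertex {\em full} once all its neighbors have been named. As $G$ is
connected, a subgraph in which every vertex has its full degree is all of
$G$.

\medskip
\noindent{\bf Claim a:} {\it Either $G$ is the two-way infinite path or a
cycle of length at least $6$, or else all degrees are $2$ or $3$, and each
vertex of degree $2$ has two neighbors of degree $3$ and lies in exactly
one pentagon.}

\smallskip
By Lemma \ref{l2}, the degrees at the ends of an edge are $(2,2)$, $(2,3)$,
$(2,4)$, or $(3,3)$. The two edges at a vertex of degree $2$ lie in the
same pentagons. So by Item 1, {\em the two neighbors of a vertex of degree
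$2$ have equal degrees.}

It follows that if one edge has type $(2,4)$, then so do the edges that
meet it, and hence all edges. Then $G$ is bipartite, which is impossible
since an edge of this type lies in a pentagon. In the same way, if one edge
has type $(2,2)$, then all do. Then $G$ is $2$-regular with no pentagon,
which is the first alternative. If neither type occurs, Item 1 gives the
second alternative. This proves Claim a, and from now on we assume the
second alternative.

\medskip
\noindent{\bf Claim b:} {\it If some vertex has degree $2$, then $G$ is the
half-dodecahedral graph.}

\smallskip
Let $U$ be the set of vertices that have a neighbor of degree $2$. Take
$u\in U$ and such a neighbor $w$. Write $\Gamma(u)=\{w,w',u^*\}$, where the
unique pentagon through $w$ contains $wuu^*$. The path $wuw'$ lies in no
pentagon, so $d_{w'}=2$ by Item 2, and the pentagon through $w'$ contains
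$w'uu^*$. Thus $u^*$ lies in two pentagons, and is therefore the unique
neighbor of $u$ of degree $3$. Every pentagon through $u$ contains $wuu^*$
or $w'uu^*$. Since this holds for all $u\in U$, every pentagon through $u$
has the form
\begin{equation}\label{eq:form}
u\,u^*\,\tilde u^*\,\tilde u\,w,
\qquad\mbox{with } \tilde u\in U \mbox{ and } d_w=2.
\end{equation}

Let $U^*=\{u^*: u\in U\}$. If $z\neq u$ is a neighbor of $u^*$, then
$uu^*z$ lies in a pentagon by Item 2. By \eqref{eq:form}, $z=\tilde u^*$
for some $\tilde u\in U$ that shares a neighbor of degree $2$ with $u$. In
particular all neighbors of $u^*$ have degree $3$. So $U^*$ is disjoint
from $U$, and each vertex of $U^*$ has one neighbor in $U$ and two in
$U^*$.

Now take a $2$-path inside $U^*$. By Item 2 it lies in a pentagon. This
pentagon has at least three vertices in $U^*$, so it is not of the form
\eqref{eq:form}. It therefore avoids $U$ and stays inside $U^*$; write it
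as $u_0^*u_1^*\cdots u_4^*$. By the previous paragraph, $u_i$ and $u_{i+1}$
share a neighbor $w_i$ of degree $2$ for each $i\in{\mathbb Z}_5$. The
fifteen vertices $u_i^*,u_i,w_i$ are distinct and full, and they form the
half-dodecahedral graph. This proves Claim b.

\medskip
We are left with the case that $G$ is cubic. By Item 2, {\em every
$2$-path lies in a pentagon.}

\medskip
\noindent{\bf Claim c:} {\it If some $2$-path lies in two pentagons, then
$G$ is the Petersen graph or the Triplex.}

\smallskip
Let $axb$ be such a path and let $c$ be the third neighbor of $x$. Denote
the other neighbors of $a$, $b$, $c$ by $a_i$, $b_i$, $c_i$ ($i=1,2$). By
the girth condition these ten vertices are distinct. They form the ball $B$
of radius $2$ about $x$.

The two pentagons through $axb$ give two edges between $\{a_1,a_2\}$ and
$\{b_1,b_2\}$. As there is no $4$-cycle, they form a matching $M$, and no
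other edge joins these pairs. The pentagons through $axc$ and $bxc$ give an
edge from each of these pairs to $\{c_1,c_2\}$. If both edges end at the
same $c_i$, the pentagon through $xcc_{3-i}$ gives an edge at $c_{3-i}$
that can replace one of them. So we may choose the labels so that $a_1c_1$
and $b_1c_2$ are edges.

Now all vertices of $B$ are full except $a_2,b_2,c_1,c_2$, which have one
remaining edge each (Figure \ref{fig:ball}). The configuration is symmetric
under $a\leftrightarrow b$, $a_i\leftrightarrow b_i$,
$c_1\leftrightarrow c_2$. Let $s$ and $t$ be the remaining neighbors of
$c_1$ and $c_2$, respectively.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.85]
\foreach \sh/\one/\two in {0/b1/b2, 7/b2/b1} {
\begin{scope}[xshift=\sh cm]
\node[dot,label=above:$x$] (x) at (0,2) {};
\node[dot,label=above:$a$] (a) at (-2,1.2) {};
\node[dot,label=right:$c$] (c) at (0,1.2) {};
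\node[dot,label=above:$b$] (b) at (2,1.2) {};
\node[hole,label=left:$a_2$] (a2) at (-2.6,0) {};
\node[dot,label=left:$a_1$] (a1) at (-1.5,0) {};
\node[hole,label=above left:$c_1$] (c1) at (-0.45,0) {};
\node[hole,label=above right:$c_2$] (c2) at (0.45,0) {};
\node[dot,label=right:$b_1$] (b1) at (1.5,0) {};
\node[hole,label=right:$b_2$] (b2) at (2.6,0) {};
\draw (a)--(x)--(b) (x)--(c) (a2)--(a)--(a1)--(c1)--(c)--(c2)--(b1)--(b)--(b2);
\draw (a1) to[bend right=45] (\one);
\draw (a2) to[bend right=45] (\two);
\end{scope}}
\end{tikzpicture}
\caption{The ball $B$, with the two possibilities for $M$. Each white
vertex has one remaining edge.}\label{fig:ball}
\end{figure}

{\bf Case 1:} $s,t\in B$. The girth condition forces $s=b_2$ and $t=a_2$,
and then excludes the edge $a_1b_2$. So $M=\{a_1b_1,a_2b_2\}$. Thus $G$
consists of the hexagon $a_1b_1c_2a_2b_2c_1$, the vertices $a,b,c$ joined
to its three pairs of opposite vertices, and their common neighbor $x$.
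This is the Petersen graph.

{\bf Case 2:} One of $s,t$ is outside $B$, say $s$. A pentagon through $x$
stays in $B$, so a pentagon through $sc_1c$ continues to $c_2$. Its last
vertex is not the full vertex $b_1$, so it is $t$. Hence $st$ is an edge.
Also $t\notin B$, since no vertex of $B$ has two remaining edges.

Let $r$ be the remaining neighbor of $a_2$. It is not $b_2$, $c_1$, or
$c_2$, so $r\notin B$. Suppose that $r\neq s$. A pentagon through $ra_2a$
continues to $a_1$. Its last vertex is adjacent to $r$, so it is neither
$c_1$ nor $b_1$, and must be $b_2$. Thus $a_1b_2$ and $b_2r$ are edges. A
pentagon through $sc_1a_1$ now continues to $a$ or $b_2$, and then to one
of $x,a_2,b,r$. Of these only $r$ can be adjacent to $s$. So
$\Gamma(r)=\{a_2,b_2,s\}$, whence $r\neq t$ and $\Gamma(s)=\{c_1,t,r\}$.
But then the third edge at $t$ is the only edge leaving $B\cup\{r,s,t\}$,
and it lies in no pentagon, a contradiction.

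Therefore $a_2s$ is an edge, and by symmetry so is $b_2t$. An edge $a_2b_2$
would close a $4$-cycle with $s$ and $t$, so $M=\{a_1b_2,a_2b_1\}$. All
twelve vertices are now full. Along the $9$-cycle
$$x\;a\;a_1\;c_1\;s\;t\;c_2\;b_1\;b$$
the third neighbors are $c,a_2,b_2,c,a_2,b_2,c,a_2,b_2$. So $G$ is the
Triplex. This proves Claim c.

\medskip
\noindent{\bf Claim d:} {\it If every $2$-path lies in exactly one
pentagon, then $G$ is the dodecahedral graph.}

\smallskip
Take a pentagon $C=v_0v_1\cdots v_4$, with indices in ${\mathbb Z}_5$, and
let $u_i$ be the third neighbor of $v_i$. By the girth condition the $u_i$
are five new vertices. No two are adjacent: an edge $u_iu_{i+1}$ would give
a $4$-cycle, and an edge $u_iu_{i+2}$ a second pentagon through
$v_iv_{i+1}v_{i+2}$.

The pentagon $P_i$ through $u_iv_iv_{i+1}$ shares no $2$-path with $C$, so
it is $u_iv_iv_{i+1}u_{i+1}w_i$ for some vertex $w_i$. Being adjacent to
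both $u_i$ and $u_{i+1}$, this vertex is new. The $w_i$ are distinct: if
$w_{i-1}=w_i$, then $v_iu_iw_i$ lies in both $P_{i-1}$ and $P_i$, and if
$w_i=w_{i+2}$, then $w_i$ has four neighbors. All $v_i$ and $u_i$ are now
full, so the third neighbor $z_i$ of $w_i$ is none of them.

The pentagon through $w_{i-1}u_iw_i$ shares no $2$-path with $P_{i-1}$ or
$P_i$, so it is $z_{i-1}w_{i-1}u_iw_iz_i$. Hence $z_0z_1\cdots z_4z_0$ is a
closed walk of length $5$. As $G$ has no triangle, the $z_i$ are distinct.
Each $z_i$ has two neighbors $z_{i\pm1}$ outside $\{u_0,\ldots,u_4\}$, so
it is not one of the $w_j$. The twenty vertices $v_i,u_i,w_i,z_i$ are thus
distinct and full, and they form the dodecahedral graph. This proves Claim
d, and with it the ``only if'' part of Theorem \ref{t1}. \hfill $\square$

\section{Flatness of the listed graphs}

For the converse we check the conditions of Lemma \ref{l2}. The infinite
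path and the cycles of length at least $6$ satisfy Item 1 with $k=0$.

The dodecahedral graph has girth $5$, and each of its $2$-paths lies on a
face. The Petersen graph has girth $5$ and diameter $2$, so any path with
three edges, and hence any $2$-path, lies in a pentagon.

The half-dodecahedral graph has girth $5$, being a subgraph of the
dodecahedral graph that contains $C$. In the notation of Claim d, $P_i$ is
its only pentagon through $w_i$, because $v_iv_{i+1}$ is the only edge
between $\{v_i,w_{i-1}\}$ and $\{v_{i+1},w_{i+1}\}$. Every $2$-path
containing an edge of type $(3,3)$ lies in $C$ or in some $P_i$.

In the Triplex, two neighbors of the same $y_j$ are three steps apart on
the $9$-cycle, and distinct $y_j$ are at distance $3$. So a cycle through
none, exactly one, or at least two of the $y_j$ has length $9$, at least
$5$, or at least $6$, respectively. Every $2$-path lies in one of the nine
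pentagons $y_jx_ix_{i+1}x_{i+2}x_{i+3}$, where $i\in{\mathbb Z}_9$ and
$j\equiv i\pmod 3$. Hence the Triplex has girth $5$ and is Ricci-flat.
This completes the proof of Theorem \ref{t1}. \hfill $\square$

\end{document}
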